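\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,thm-restate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\proj}[1]{|#1\rangle\!\langle #1|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\side}{\mathrm{side}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\amp}{\mathrm{amp}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\EPR}{\mathrm{EPR}}
\newcommand{\Hkit}{H_{\mathrm{kit}}}
\newcommand{\Hkkr}{H_{\mathrm{KKR}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}

\title{A PCP theorem for ground state connectivity}
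\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ground State Connectivity (GSCON) asks whether a short sequence of two-qubit gates carries one ground state of a local Hamiltonian to another while keeping the energy low. Gharibian and Hecht proved that the length of such a sequence is QCMA-hard to approximate within $N^{1-\epsilon}$, where $N$ is the input size. Their NO instances, like those of earlier reductions, force the energy up by only an inverse polynomial amount.

We show that the problem stays hard when NO instances force an \emph{extensive} energy. For every constant $r$, it is QCMA-complete to decide whether a zero-energy sequence of $m$ gates exists, or whether every sequence of $rm$ gates passes through a state that violates, in expectation, a constant fraction of all terms. More generally, we obtain length ratio $r$ with relative energy gap $\Omega(1/r)$, for $r$ up to a fixed power of $N$. We also obtain the ratio $N^{1-\epsilon}$ with relative gap $\Omega(1/N)$, for $3$-local Hamiltonians. The inverse relation between ratio and gap is tight in the following sense: given a few spare qubits, an energy constraint with relative gap $\Delta$ lengthens a sequence by a factor of at most $O(1/\Delta)$.
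\end{abstract}

\section{Introduction}\label{scn:intro}

By the PCP theorem~\cite{AS98,ALMSS98}, satisfiability remains NP-hard when every assignment to a NO instance violates a constant fraction of the clauses. A similar statement holds for \emph{reconfiguration}~\cite{GKMP09}, where one must move between two satisfying assignments by small steps. That problem remains PSPACE-hard when every route in a NO instance meets an assignment violating a constant fraction of the clauses~\cite{HO24,GKMRW}.

The quantum version of the first statement is the quantum PCP conjecture~\cite{AAV13}. It is open, although there has been progress on its consequences and relaxations~\cite{ABN23,SV26,BNZ26}. This paper proves a constant-gap theorem for the quantum version of reconfiguration.

\paragraph{GSCON and its two gaps.} An instance of Ground State Connectivity~\cite{GS15} consists of a local Hamiltonian $H$ and circuits preparing two low-energy states $\ket\psi$ and $\ket\phi$. We normalize $H$ to be the average of its terms, each of norm at most one. A \emph{path} is a sequence of two-qubit gates applied to $\ket\psi$. Its \emph{energy} is the largest energy of an intermediate state, and its \emph{error} is the distance from its last state to $\ket\phi$. In a YES instance, some path of length $m$ has energy at most $\eta_1$ and error at most $\eta_3$. In a NO instance, every path of length $m'$ has energy at least $\eta_2$ or error at least $\eta_4$. An approximation algorithm therefore has two kinds of slack: the \emph{ratio} $m'/m$ and the \emph{relative gap} $\Delta:=\eta_2-\eta_1$.

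Gharibian and Sikora~\cite{GS15} proved that GSCON is QCMA-complete, and Gosset, Mehta and Vidick~\cite{GMV17} extended this to commuting terms. A translation-invariant version is studied in~\cite{WBG23}. Gharibian and Hecht~\cite{GH26} proved QCMA-completeness for ratio $N^{1-\epsilon}$ and $5$-local Hamiltonians, where $N$ is the encoding size. To make the ratio meaningful, they require that even NO instances have a valid path of polynomial length. All our instances meet this requirement.

The relative gap vanishes polynomially in all of these works. In~\cite{GH26}, for example, $\eta_2\le (m')^{-13}$. So these results say nothing about an algorithm that may violate, say, one term in a million along its path.

\paragraph{Results.} Our main theorem rules out such algorithms, for a small enough constant fraction of violated terms, unless QCMA is easy.

\medskip
\noindent\emph{Result 1: A constant relative gap.}

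\begin{restatable}{theorem}{thmMain}\label{thm:main}
There are constants $c,\gamma_0>0$ such that every problem in QCMA has the following deterministic reduction. Given an input $w$ and an integer $r\ge1$, it outputs in time $\poly(|w|,r)$ a GSCON instance with
\[
m'=rm,\qquad \eta_1=c/r,\qquad \eta_2=2c/r,\qquad \eta_3=0,\qquad \eta_4=1 .
\]
The $M$ terms of $H$ are $5$-local diagonal projectors, each qubit is in $O(1)$ terms, and there are $O(rM)$ qubits. Moreover:
\begin{enumerate}
\item If $w$ is a YES input, some path of length $m$ has energy $0$ and error $0$.
\item If $w$ is a NO input, every path of length $rm$ with error below $1$ has energy at least $2c/r$.
\item In both cases, some path of length $O(rm)$ has energy at most $c/r$ and error $0$.
\end{enumerate}
Hence GSCON is QCMA-complete for every constant ratio with a constant relative gap. For every $0<\gamma\le\gamma_0$, it is QCMA-complete for ratio $\Theta(N^\gamma)$ with relative gap $\Theta(N^{-\gamma})$.
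\end{restatable}

To our knowledge, QCMA-hardness with a constant relative gap was not known even for ratio $1$. Since the terms commute, the theorem also answers, with ratio $N^{\gamma_0}$, the question of~\cite{GH26} whether commuting GSCON is QCMA-hard to approximate. It does not prove the quantum PCP conjecture: our Hamiltonians have known zero-energy states, and the hard question concerns the paths between two of them.

\medskip
\noindent\emph{Result 2: Near-linear ratios.} The exponent $\gamma_0$ is small. A much simpler reduction covers all exponents below $1$, at the cost of a factor $N^\epsilon$ in the gap.

\begin{restatable}{theorem}{thmLarge}\label{thm:large}
For all $0<\gamma<1$ and $\epsilon>0$, GSCON with $3$-local terms and standard basis endpoints is QCMA-complete for ratio $\Theta(N^\gamma)$ and relative gap $\Omega(N^{-\gamma-\epsilon})$. In particular, this holds for ratio $\Theta(N^{1-\epsilon})$ and relative gap $\Omega(1/N)$. Every instance produced has a path of polynomial length with energy at most $\eta_1$ and error $0$.
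\end{restatable}

This implies the GSCON theorem of~\cite{GH26}, with smaller locality and a larger gap. The proof uses no dispersers.

\medskip
\noindent\emph{Result 3: A matching upper bound.} Call a qubit \emph{idle} if $H$ acts trivially on it and it is $\ket0$ in both endpoints.

\begin{restatable}{theorem}{thmUpper}\label{thm:upper}
Let $\norm H\le1$ and $0<\Delta\le1$, and let $\ket\psi$ and $\ket\phi$ have energy at most $\eta$. Suppose that some $s$ two-qubit gates map $\ket\psi$ to $\ket\phi$, with no restriction on energy. After adding $O(\log(2/\Delta))$ idle qubits, there is a path with error $0$, energy at most $\eta+\Delta$, and length $O\big((s+\log(2/\Delta))/\Delta\big)$.
\end{restatable}

In both of our reductions the endpoints are $O(m)$ gates apart. For such instances, with idle qubits and $\log(2/\Delta)=O(m)$, a NO answer is possible only when $(m'/m)\cdot\Delta=O(1)$. Theorem~\ref{thm:main} attains this bound up to a constant, and Theorem~\ref{thm:large} up to $N^\epsilon$. Earlier low-energy paths of this type are the three-qubit example in~\cite{GS15} and the exponentially long paths of~\cite{GR23}, which need no idle qubits.

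\paragraph{Techniques.} Earlier reductions make the path switch on a Hamiltonian that checks a quantum computation. Such a check has a small relative gap, and enlarging that gap is the difficulty behind the quantum PCP conjecture. In Theorem~\ref{thm:main}, $H$ checks only classical statements. The quantum check is built into the endpoints.

First, we use PCPs of proximity to build a barrier. A register stores a vector $x$ on one of two sides. It can change sides only by a move $x\mapsto x+v(a)$, where $a$ is a label chosen by the path and $v$ is a map that we choose. A path of length $rm$ and energy $O(1/r)$ behaves as if it made $O(r)$ moves. This step follows the use of PCPs of proximity in classical reconfiguration~\cite{HO24,GKMRW}, with the degree reduction of~\cite{PY91}.

Second, we start the register in the state $\sum_x(-1)^{\kappa\cdot x}\ket x$, for a hidden key $\kappa$. A move then contributes the sign $(-1)^{\kappa\cdot v(a)}$, so it acts as one query to a function of $a$. To reach $\ket\phi$, the path must change sides without acquiring a random sign.

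Third, we make this sign test a quantum witness. The start state contains halves of EPR pairs whose partners have already been measured with hidden energy tests. An honest path teleports a history state through these pairs and uses the teleportation outcome as its label. Teleporting a witness to a verifier in this way is an idea from~\cite{Gri19,CVZ20,MY22}. We choose $\kappa$ so that labels passing the tests have sign $+1$, and all others have random signs. This is a form of conditional disclosure of secrets~\cite{GIKM00}.

The closest earlier construction is the quantum interactive oracle proof of Sun and Vidick~\cite{SV26}, which also combines teleportation with PCPs of proximity. Their verifier measures and sends a challenge after the prover has committed. In GSCON there is no active verifier, and a path can always go back and try another label. We handle this by making the signs of rejected labels $O(r)$-wise independent, which makes them look fully random to the path, as in~\cite{BBCMW01,Zha12}. A hybrid argument~\cite{BBBV97} then finishes the proof.

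\paragraph{Open questions.} Can a constant relative gap be obtained with standard basis endpoints? The Hamiltonians would have to differ from ours. For diagonal projectors and basis endpoints, a zero-energy path yields a classical one, which is an NP witness. Can the gap $\Omega(1/r)$ be obtained for all $r\le N^{1-\epsilon}$? Finally, Theorem~\ref{thm:upper} does not exclude large ratios at constant gap, since the number $s$ might itself be QCMA-hard to approximate. We do not know whether it is.

\section{Preliminaries}\label{scn:prelim}

\paragraph{Notation.} We write $[n]:=\{1,\dots,n\}$, and $\norm\cdot$ for the Euclidean and operator norms. A gate is any unitary on at most two qubits. The circuits \emph{output} by our reductions use a fixed finite set of gates. We identify a Boolean constraint with the diagonal projector onto its violating assignments. For $a=(p_i,q_i)_{i\le n}\in(\F_2^2)^n$, let $\sigma_a:=\bigotimes_i\sigma_x^{p_i}\sigma_z^{q_i}$.

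\paragraph{Complexity classes.} QCMA consists of the promise problems having a polynomial-time quantum verifier with a classical witness. By~\cite{JKNN12}, the verifier can be taken to use a fixed finite gate set, to accept some witness with certainty on YES inputs, and to accept every witness with probability below $1/4$ on NO inputs. We let it begin by copying its witness, so that quantum witnesses do no better than classical ones.

\paragraph{Circuit-to-Hamiltonian constructions.} We apply two standard constructions to this verifier.

\begin{lemma}\label{l:c2h}
For every problem in QCMA, one can compute the following from the input $w$ in polynomial time.
\begin{enumerate}
\item[(a)] (Kitaev~\cite{KSV02}) A number $\beta\ge1/\poly(|w|)$ and a Hamiltonian $\Hkit=\frac1J\sum_{j=1}^Jh_j$ on $n$ qubits. Here $J$ is a power of two, and $h_j$ is a projector from a fixed finite list, acting on a set $S_j$ of five qubits. If $w$ is a YES input, some state $\ket\xi$ has $h_j\ket\xi=0$ for all $j$. If $w$ is a NO input, $\Hkit\succeq\beta I$.
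\item[(b)] (Kempe, Kitaev and Regev~\cite[Section 5]{KKR06}) A $2$-local Hamiltonian $\Hkkr$ whose terms have polynomially bounded norms. If $w$ is a YES input, some state $\ket\xi$ has $\bra\xi\Hkkr\ket\xi=0$. If $w$ is a NO input, $\Hkkr\succeq I/4$.
\end{enumerate}
In both cases, $\ket\xi$ is prepared exactly by a circuit whose size is at most a known polynomial in $|w|$.
\end{lemma}

In (a), we have added zero terms and enlarged supports where necessary. In both parts, $\ket\xi$ is the history state of an accepted classical witness, with a unary clock. To prepare it, write down the witness, create the clock superposition, and apply the $t$th gate of the verifier controlled on the $t$th clock qubit, for each $t$ in turn.

\paragraph{Computational problems.}

\begin{definition}[GSCON~\cite{GS15,GH26}]
The input consists of a Hamiltonian $H=\frac1M\sum_{i=1}^MH_i$ with $k$-local terms of norm at most $1$, thresholds $\eta_1<\eta_2$ and $\eta_3<\eta_4$ with inverse polynomial separations, integers $m\le m'$ in unary, and circuits preparing states $\ket\psi,\ket\phi$ of energy at most $\eta_1$. For a path $U_1,\dots,U_\ell$, let $\ket{\psi_i}:=U_i\cdots U_1\ket\psi$. The path has energy $\max_i\bra{\psi_i}H\ket{\psi_i}$ and error $\norm{\ket{\psi_\ell}-\ket\phi}$.
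\begin{itemize}
\item Output YES if some path of length $m$ has energy at most $\eta_1$ and error at most $\eta_3$.
\item Output NO if every path of length $m'$ has energy at least $\eta_2$ or error at least $\eta_4$.
\end{itemize}
\end{definition}

This is the definition in~\cite{GH26}, with energies divided by $M$. Short paths can be padded with identity gates. The problem is in QCMA~\cite{GS15}, so we only need to prove hardness.

In place of the Traversal Lemma of~\cite{GS15}, we use the following form of the quantum union bound~\cite{Sen12,Gao15}.

\begin{lemma}\label{l:union}
Let $\Pi$ be a projector and $V_1,\dots,V_T$ unitaries. Put $\ket{\psi_0}=\ket{\tilde\psi_0}=\ket\psi$, $\ket{\psi_i}=V_i\ket{\psi_{i-1}}$ and $\ket{\tilde\psi_i}=\Pi V_i\ket{\tilde\psi_{i-1}}$. Then
\[
\big\|\ket{\psi_T}-\ket{\tilde\psi_T}\big\|^2\le\sum_{i=1}^T\bra{\psi_i}(I-\Pi)\ket{\psi_i}.
\]
\end{lemma}
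\begin{proof}
We have $\ket{\psi_i}-\ket{\tilde\psi_i}=(I-\Pi)\ket{\psi_i}+\Pi V_i(\ket{\psi_{i-1}}-\ket{\tilde\psi_{i-1}})$. The two summands are orthogonal. Take squared norms and use induction.
\end{proof}

\paragraph{Codes, expanders and PCPs of proximity.} The objects in the next four facts can be constructed in deterministic polynomial time.

\begin{fact}[\cite{Jus72}]\label{f:code}
For a constant $\delta_0>0$ and every $D$, there is a systematic linear code $C:\F_2^D\to\F_2^\ell$ with $\ell=O(D)$ and distance at least $\delta_0\ell$.
\end{fact}

\begin{fact}[see~\cite{HLW06,Din07}]\label{f:exp}
For a constant $d_0$ and any number of vertices, there is a $d_0$-regular multigraph in which every set $S$ of at most half the vertices has at least $|S|$ outgoing edges. For each constant $\mu>0$, some constant $d_1$, and any number of vertices, there is a $d_1$-regular multigraph in which every set containing at least a $\mu$ fraction of the vertices has more than $2/3$ of the vertices as neighbors.
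\end{fact}

\begin{fact}[PCPs of proximity~\cite{BGHSV06,DR06,Din07}]\label{f:pcpp}
For each constant $\delta_1>0$ there is a constant $\nu_0>0$ such that a Boolean circuit with input $y$ can be converted to a $3$-CNF formula $\mathcal F(y,\pi)$ with two properties. If the circuit accepts $y$, then a string $\pi$ satisfying all clauses is computable in polynomial time. If $(y,\pi)$ violates less than a $\nu_0$ fraction of the clauses, then $y$ is within relative distance $\delta_1$ of an accepted input.
\end{fact}

\begin{fact}[\cite{ALT01,CG97,KL97}]\label{f:qcode}
For all $\ell$ and $d$, there is an encoding circuit $\Enc$ for a stabilizer code of length $O(\ell+d)$, with $\ell$ logical qubits and distance greater than $d$. For any set of at most $d$ physical qubits, there exists an isometry on the remaining qubits that maps $\Enc\ket\zeta$ to $\ket\zeta\ket\chi$, where $\ket\chi$ does not depend on $\ket\zeta$ and its register contains the given set.
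\end{fact}

\section{Hardness of approximation for GSCON with a constant gap}\label{scn:main}

\thmMain*

We build the instance in Section~\ref{sscn:construction}. Items 1, 2 and 3 are proved in Sections~\ref{sscn:completeness}, \ref{sscn:soundness} and~\ref{sscn:ratio}.

\subsection{Construction}\label{sscn:construction}

\subsubsection{The barrier}

The Hamiltonian comes entirely from the next lemma. All constants in it are absolute. Its circuits may use $O(L)$ work qubits, which start and end in $\ket0$.

\begin{lemma}[Barrier Lemma]\label{l:barrier}
There is a constant $\delta>0$ with the following property. Given a Boolean circuit deciding a set $\V\subseteq\F_2^D$ and an integer $L_0$ in unary, one can construct in polynomial time an integer $L\ge L_0$ and a Hamiltonian $H$ on a register $Z$ of $\Theta(L)$ qubits. It is the average of $M=\Theta(L)$ diagonal $5$-local projectors, and each qubit is in $O(1)$ of them.

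Each string $z$ on $Z$ has a side, $\side(z)\in\{0,1\}$, and a value, $\val(z)\in\F_2^D$. For each $b\in\{0,1\}$ and $x\in\F_2^D$ there is a zero-energy string $\enc_b(x)$ with side $b$ and value $x$. Call $z$ \emph{low} if $\bra zH\ket z\le\delta$. Then:
\begin{enumerate}
\item[(a)] For each $b$, a circuit of $O(L)$ gates, constructed along with $H$, maps $\ket x\ket0_Z$ to $\ket0\ket{\enc_b(x)}_Z$.
\item[(b)] A circuit of $O(L)$ gates maps $\ket v\ket{\enc_0(x)}_Z$ to $\ket v\ket{\enc_1(x+v)}_Z$ for all $x$ and all $v\in\V$, with every intermediate state in the kernel of $H$.
\item[(c)] Let $z,z'$ be low strings at Hamming distance at most $\delta L$. If their sides agree, then $\val(z)=\val(z')$. Otherwise $\val(z)+\val(z')\in\V$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Three formulas.} Take $C$ from Fact~\ref{f:code}, and apply Fact~\ref{f:pcpp} with $\delta_1=\delta_0/8$. For $b=0,1$, let $\mathcal F_b(y_b,\pi_b)$ be the formula for the statement ``$y_b$ is a codeword''. Let $\mathcal F_2(y_0,y_1,\pi_2)$ be the formula for ``$y_0=C(x_0)$ and $y_1=C(x_1)$ with $x_0+x_1\in\V$''.

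Choose a polynomially bounded $L\ge L_0$ that is a multiple of $\ell$ and of the three clause counts. Take it larger than the number of gates and work qubits needed to compute $(y_0,y_1,\pi_0,\pi_1,\pi_2)$ reversibly from $(x_0,x_1)$. Repeat the clauses of each formula equally often, so that each formula has $L$ clauses.

\medskip
\noindent\emph{Copies.} For $b=0,1,2$, let $Z_b$ contain one bit for each occurrence of a variable in $\mathcal F_b$. For $b=0,1$, let $Z_b$ also contain a set $X_b$ of $L$ further bits, $L/\ell$ for each variable of $y_b$. We call each bit a \emph{copy} of its variable. There are at most $11L$ copies in total.

The constraint system $\mathcal C_b$ contains the $L$ clauses of $\mathcal F_b$, each on its own copies. For each variable, it also contains equality constraints along a graph of the first type in Fact~\ref{f:exp}. For $b=0,1$, this graph spans the variable's copies in $Z_b$. For $b=2$, it spans its copies in $Z_0\cup Z_1\cup Z_2$. Pad each system with trivial constraints to size $L':=(11d_0+1)L$.

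Let $\hat C(x)\in\{0,1\}^L$ be $C(x)$ with each bit repeated $L/\ell$ times. This code has distance at least $\delta_0L$. Put $\nu:=\min\{\nu_0,\delta_0/12\}$, and say that $z$ \emph{respects} $\mathcal C_b$ if it violates fewer than $\nu L$ of its constraints. We claim:
\begin{enumerate}
\item[(i)] If $z$ respects $\mathcal C_b$ for $b\in\{0,1\}$, then $z|_{X_b}$ is within $\delta_0L/3$ of some $\hat C(x_b)$.
\item[(ii)] If $z$ respects $\mathcal C_2$, then this holds for both $b=0$ and $b=1$, with $x_0+x_1\in\V$.
\end{enumerate}
To see this, give each variable the majority value of the copies spanned by its graph. By expansion, the number of dissenting copies is at most the number of violated equalities. Each copy is in at most one clause, so the majority assignment violates fewer than $\nu L$ clauses. By Fact~\ref{f:pcpp}, each relevant $y_b$ is within relative distance $\delta_0/4$ of a codeword $C(x_b)$, and $x_0+x_1\in\V$ in case (ii). Finally, fewer than $\nu L$ bits of $X_b$ dissent, and $\delta_0/4+\nu\le\delta_0/3$.

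\medskip
\noindent\emph{The Hamiltonian.} Add a GO register $E$ with bits $e_1,\dots,e_{L'}$, and set $Z:=Z_0Z_1Z_2E$. Take a graph on $[L']$ of the second type in Fact~\ref{f:exp}, with $\mu:=\nu L/(4L')$. Write $\mathcal C_{b,i}$ for the projector onto violations of the $i$th constraint of $\mathcal C_b$. The terms of $H$ are
\begin{equation}\label{eq:terms}
\mathcal C_{0,i}\cdot[e_j=0],\qquad \mathcal C_{1,i}\cdot[e_j=1],\qquad \mathcal C_{2,i}\cdot[e_j\ne e_{j'}],
\end{equation}
for all $i\in[L']$ and all neighbors $j,j'$ of $i$. There are $M=(2d_1+d_1^2)L'$ terms. They are $5$-local, and each bit is in $O(1)$ of them. Fix a rational constant $\delta>0$ with $\delta M<\nu L/2$ and $\delta<\delta_0/6$.

Let $\tau(z)$ be the fraction of ones in $E$. Set $\side(z)=0$ if $\tau(z)\le1/2$, and $\side(z)=1$ otherwise. Let $\val_b(z)$ be an $x$ for which $\hat C(x)$ is nearest to $z|_{X_b}$, and put $\val(z):=\val_{\side(z)}(z)$. In $\enc_b(x)$, all bits of $E$ equal $b$, the register $Z_b$ holds copies of $C(x)$ and its proof $\pi_b$, and the other two registers are zero. By~\eqref{eq:terms}, this string has zero energy.

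\medskip
\noindent\emph{Proof of (a).} Compute $C(x)$ and $\pi_b$ in the work space, copy them into $Z_b$ with CNOTs, and uncompute. Set $E$. Since $C$ is systematic, $x$ can now be erased by CNOTs from $X_b$.

\medskip
\noindent\emph{Proof of (b).} Copy $x$ from $X_0$ to the work space, and compute there the full assignment for the pair $(x,x+v)$. Copy it into $Z_1$ and $Z_2$. So far $E$ is zero and $\mathcal C_0$ is satisfied, so no term is violated. All three systems are now satisfied, and we flip the bits of $E$ one at a time. After that, only $\mathcal C_1$ matters. Clear $Z_0$ and $Z_2$ by CNOTs from the work space, and uncompute the assignment. Finally, replace $x$ by $x+v$ in the work space and erase it by CNOTs from $X_1$.

\medskip
\noindent\emph{Proof of (c).} Suppose that $z$ is low and does not respect $\mathcal C_b$. It violates fewer than $\nu L/2$ terms, so more than $\nu L/2$ of its violated constraints give rise to no violated term.

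If $b=0$, all GO bits adjacent to these constraints are $1$, so $\tau(z)>2/3$. If $b=1$, we get $\tau(z)<1/3$ in the same way. If $b=2$, each of these constraints sees a single value on its GO bits. At least $\nu L/4=\mu L'$ of them see the same value, so $\tau(z)\notin[1/3,2/3]$. Thus a low string respects $\mathcal C_{\side(z)}$, and it also respects $\mathcal C_2$ if $\tau(z)\in[1/3,2/3]$.

Now let $z'$ be within distance $\delta L$ of $z$. If $z|_{X_b}$ is within $\delta_0L/3$ of $\hat C(x_b)$, then $z'|_{X_b}$ is at distance less than $\delta_0L/2$ from it, so $\val_b(z)=\val_b(z')=x_b$. If the sides agree, (i) gives $\val(z)=\val(z')$. If they differ, then $|\tau(z)-1/2|\le\delta L/L'\le1/6$. In that case (ii) gives $\val(z)+\val(z')=x_0+x_1\in\V$.
\end{proof}

\subsubsection{Hidden tests and keys}

Let $c_1$ be an absolute integer constant such that the circuit of Lemma~\ref{l:barrier}(b) has at most $(c_1-2)L$ gates. Take $\Hkit$, $n$, $J$ and $\beta$ from Lemma~\ref{l:c2h}(a), and set
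\[
T:=\lceil4c_1/\delta\rceil\, r,\qquad K:=\lceil 2\cdot4^5\beta^{-1}\ln(8T)\rceil .
\]
Registers $A$ and $B$ each consist of $K$ blocks of $n$ qubits. We write $\ket\EPR_{AB}$ for $nK$ EPR pairs between them.

\medskip
\noindent\emph{Tests.} A \emph{test} is a pair $\theta=(j,\alpha)$ with $j\in[J]$ and $\alpha\in(\F_2^2)^{S_j}$. The set $\Theta$ of tests has size $4^5J$. Define the projectors
\[
h_\theta^{(1)}:=\sigma_\alpha h_j\sigma_\alpha^\dagger,\qquad h_\theta^{(0)}:=I-h^{(1)}_\theta .
\]
A \emph{record} $\omega=(\theta_t,s_t)_{t\in[K]}$ lists a test $\theta_t$ and an outcome $s_t\in\{0,1\}$ for each block of $B$. Put $Q_\omega:=\bigotimes_th_{\theta_t}^{(s_t)}$, acting on $B$, and $\lambda:=|\Theta|^{-K}$. Then $\lambda\sum_\omega Q_\omega=I$.

A \emph{label} is a tuple $a=(a_1,\dots,a_K)$ with $a_t\in(\F_2^2)^n$. Let $\A$ be the set of labels. We say that $a_t$ \emph{matches} $\theta=(j,\alpha)$ if $a_t|_{S_j}=\alpha$. In that case $h^{(1)}_\theta=\sigma_{a_t}h_j\sigma_{a_t}^\dagger$. The record $\omega$ \emph{rejects} $a$ if there is a $t$ such that $s_t=1$ and $a_t$ matches $\theta_t$. Otherwise it \emph{accepts} $a$.

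\medskip
\noindent\emph{Moves.} Identify $\A$ with the field $\F$ of order $2^{2nK}$, which can be constructed deterministically~\cite{Sho90}. Let
\[
u(a):=(1,a,a^2,\dots,a^{T-1})\in\F^T,
\]
viewed as a binary vector. By the Vandermonde determinant, these vectors are linearly independent for any $T$ or fewer distinct labels.

The vector $v(a)\in\F_2^D$ has a first block equal to $a$, followed by one block for each $(t,\theta)\in[K]\times\Theta$. That block equals $u(a)$ if $a_t$ matches $\theta$, and is zero otherwise. The map $v$ is injective, and its image $\V$ is decided by a polynomial-size circuit.

\medskip
\noindent\emph{Keys.} Let $\rho=(\rho_1,\dots,\rho_K)\in\mathcal R:=(\F^T)^K$, again viewed as binary vectors. The key $\kappa=\kappa(\omega,\rho)\in\F_2^D$ has $s_t\rho_t$ in block $(t,\theta_t)$ for each $t$, and is zero elsewhere. With $\cdot$ denoting the inner product over $\F_2$, define
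\begin{equation}\label{eq:sign}
f_\kappa(a):=(-1)^{\kappa\cdot v(a)}=\prod_{t\,:\ s_t=1,\ a_t\text{ matches }\theta_t}(-1)^{\rho_t\cdot u(a)} .
\end{equation}

\subsubsection{The instance}

Apply Lemma~\ref{l:barrier} to $\V$ to obtain $L$, $Z$ and $H$. We take $L_0=\poly(|w|,r)$ larger than each of the following: $4/\delta$, $D$, the number of qubits in $(\omega,\rho,A,B)$, the work space needed to compute $\kappa$, and the number of gates and work qubits in Steps 1--3 of Section~\ref{sscn:completeness}. None of these depends on $L$. Set
\[
m:=c_1L,\qquad m':=rm,\qquad \eta_2:=\frac{\delta}{16T},\qquad\eta_1:=\frac{\eta_2}2,\qquad\eta_3:=0,\qquad\eta_4:=1 .
\]
Then $\eta_1=c/r$ for an absolute constant $c$. Table~\ref{tab:registers} lists the registers. Register $R$ holds $\omega$, $\rho$ and $B$, encoded by Fact~\ref{f:qcode} with distance greater than $2m'$.

\begin{table}[t]
\centering
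\begin{tabular}{|c|l|c|}
\hline
Register & Contents & Size\\\hline
$Z$ & the barrier; $H$ acts only here & $\Theta(L)$\\
$A$ & one half of each EPR pair & $nK$\\
$R$ & encoding of the record $\omega$, the randomness $\rho$, and $B$ & $O(rL)$\\
$W$ & work space, and idle qubits for Theorem~\ref{thm:upper} & $O(L)$\\\hline
\end{tabular}
\caption{Registers of the GSCON instance.}\label{tab:registers}
\end{table}

For $b\in\{0,1\}$, define
\begin{align}
\ket{\kappa;b}_Z&:=2^{-D/2}\sum_{x\in\F_2^D}(-1)^{\kappa\cdot x}\ket{\enc_b(x)},\notag\\
\ket{\Psi_b}&:=\sqrt{\lambda/|\mathcal R|}\ \sum_{\omega,\rho}\Enc\Big(\ket{\omega,\rho}\otimes Q_\omega\ket\EPR_{AB}\Big)\otimes\ket{\kappa(\omega,\rho);b}_Z\otimes\ket0_W .\label{eq:endpoints}
\end{align}
The endpoints are $\ket\psi:=\ket{\Psi_0}$ and $\ket\phi:=\ket{\Psi_1}$. Both have energy zero.

Each endpoint has an exact polynomial-size circuit. Prepare the EPR pairs and a uniform superposition over the $\theta_t$, $\rho$ and $x$. Measure each test coherently, storing its outcome in $s_t$. Apply the phase $(-1)^{\kappa\cdot x}$, then the circuit of Lemma~\ref{l:barrier}(a), and then $\Enc$. The measurements use controlled constant-size unitaries from a finite list, and each of these has a fixed exact decomposition into gates~\cite{BBC95}.

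\subsubsection{Properties of the construction}

\begin{lemma}\label{l:signs}
Fix $\omega$, and let $\rho$ be uniformly random. If $\omega$ accepts $a$, then $f_\kappa(a)=1$. If $\mathcal B$ is a set of at most $T$ labels and $\omega$ rejects one of them, then $\E_\rho\prod_{a\in\mathcal B}f_\kappa(a)=0$.
\end{lemma}
\begin{proof}
For an accepted label, the product in~\eqref{eq:sign} is empty. Now suppose that index $t$ causes the rejection of a member of $\mathcal B$. Let $\mathcal B_t$ be the nonempty set of $a\in\mathcal B$ for which $a_t$ matches $\theta_t$. The product depends on $\rho_t$ only through the factor $(-1)^{\rho_t\cdot\sum_{a\in\mathcal B_t}u(a)}$. The sum is nonzero by linear independence, so this factor has mean zero.
\end{proof}

\begin{lemma}\label{l:accept}
Let $\Acc_a:=\lambda\sum_{\omega\text{ accepts }a}Q_\omega$. If $w$ is a NO input, then $\norm{\Acc_a}\le(8T)^{-2}$ for all $a$.
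\end{lemma}
\begin{proof}
For each $j$, the string $a_t$ matches exactly one test $(j,\alpha)$. Hence
\[
\Acc_a=\bigotimes_{t=1}^K\Big(I-\frac1{4^5J}\sum_j\sigma_{a_t}h_j\sigma_{a_t}^\dagger\Big)=\bigotimes_{t=1}^K\sigma_{a_t}\big(I-4^{-5}\Hkit\big)\sigma_{a_t}^\dagger .
\]
The norm is at most $(1-4^{-5}\beta)^K\le(8T)^{-2}$.
\end{proof}

\subsection{Completeness}\label{sscn:completeness}

Let $w$ be a YES input, with $\ket\xi$ as in Lemma~\ref{l:c2h}(a). The path is as follows.
\begin{enumerate}
\item Prepare $\ket\xi^{\otimes K}$ in $W$.
\item Rotate each of these qubits, together with the corresponding qubit of $A$, from the Bell basis to the standard basis. These $2nK$ qubits now hold a label $a$.
\item Compute $v(a)$ in $W$.
\item Run the circuit of Lemma~\ref{l:barrier}(b).
\item Undo Steps 3, 2 and 1.
\end{enumerate}
This takes at most $L+(c_1-2)L+L=m$ gates. Only Step 4 touches $Z$, so the energy is always zero.

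By the teleportation identity, Steps 1 and 2 turn $Q_\omega\ket\EPR$ into
\[
2^{-nK}\sum_{a\in\A}\ket a\otimes\bigotimes_{t=1}^Kh^{(s_t)}_{\theta_t}\sigma_{a_t}\ket\xi ,
\]
where the last factor is on $B$. Suppose that $\omega$ rejects $a$. Then for some $t$ and $j$, the $t$th factor is $\sigma_{a_t}h_j\ket\xi=0$. So only accepted labels occur. Step 4 maps $\ket{\kappa;0}$ to $f_\kappa(a)\ket{\kappa;1}$, and $f_\kappa(a)=1$ for accepted labels. Its only effect is thus to replace $\ket{\kappa;0}$ by $\ket{\kappa;1}$. After Step 5, the state is exactly $\ket\phi$.

\subsection{Soundness}\label{sscn:soundness}

Let $w$ be a NO input, and consider a path of length $m'$ with energy below $\eta_2$. We show that its last state $\ket{\psi_{m'}}$ satisfies $|\braket\phi{\psi_{m'}}|\le1/2$. This gives $\norm{\ket{\psi_{m'}}-\ket\phi}^2\ge2-2\cdot\frac12=1$, as required.

\medskip
\noindent\emph{Restricting to low strings.} Split the path into $T$ consecutive blocks $V_1,\dots,V_T$ of at most $\delta L/2$ gates each. This is possible because $T\lfloor\delta L/2\rfloor\ge T\delta L/4\ge m'$. Each block acts on at most $\delta L$ qubits.

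Let $\Pi$ project $Z$ onto the low strings, and put $\tilde V_i:=\Pi V_i\Pi$. We have $\Pi\ket\psi=\ket\psi$ and $I-\Pi\preceq H/\delta$. Lemma~\ref{l:union} therefore gives
\begin{equation}\label{eq:close}
\big\|\ket{\psi_{m'}}-\tilde V_T\cdots\tilde V_1\ket\psi\big\|\le\sqrt{T\eta_2/\delta}=1/4 .
\end{equation}
It remains to show that $\Omega:=\bra\phi\tilde V_T\cdots\tilde V_1\ket\psi$ has absolute value at most $1/4$.

\medskip
\noindent\emph{Removing the encoding.} The path touches at most $2m'$ qubits of $R$. Apply the isometry of Fact~\ref{f:qcode} to the other qubits of $R$. It commutes with every $\tilde V_i$ and preserves $\Omega$. Afterwards, $\omega$, $\rho$ and $B$ lie in registers on which no $\tilde V_i$ acts, next to a fixed state $\ket\chi$. Define
\[
\ket{\mathrm{in}}:=\ket\EPR\ket\chi\ket0_W\ket{0;0}_Z,\qquad\ket{\mathrm{out}}:=\ket\EPR\ket\chi\ket0_W\ket{0;1}_Z,
\]
and let $\Sigma_\kappa:=\sum_z(-1)^{\kappa\cdot\val(z)}\proj z$. Then $\ket{\kappa;b}=\Sigma_\kappa\ket{0;b}$. The projector $Q_\omega$ acts only on $B$, so~\eqref{eq:endpoints} gives
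\begin{equation}\label{eq:Omega}
\Omega=\lambda\sum_\omega\E_\rho\ \bra{\mathrm{out}}Q_\omega\,\Sigma_\kappa\tilde V_T\cdots\tilde V_1\Sigma_\kappa\ket{\mathrm{in}} .
\end{equation}

\medskip
\noindent\emph{Each block is one query.} Fix $i$. Let $y$ range over assignments to those qubits of $Z$ that $V_i$ does not touch. The operator $\tilde V_i$ is block diagonal with respect to $y$, and any two strings extending $y$ are within distance $\delta L$.

By Lemma~\ref{l:barrier}(c), all low extensions of $y$ on a given side have the same value. If there are low extensions on both sides, the two values sum to $v(a)$ for a unique label $a$. We then say that $y$ has label $a$. Let $\Gamma_{i,a}$ project onto the $y$ with label $a$. For fixed $i$, these projectors are mutually orthogonal and commute with $\tilde V_i$.

Let $\Sigma:=\sum_z(-1)^{\side(z)}\proj z$ and $V_i^\pm:=(\tilde V_i\pm\Sigma\tilde V_i\Sigma)/2$. So $V_i^+$ is the part of $\tilde V_i$ that keeps the side, and $V_i^-=\sum_aV_i^-\Gamma_{i,a}$ is the part that changes it. For any $f:\A\to\{\pm1\}$, define
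\begin{equation}\label{eq:query}
V_i[f]:=V_i^++\sum_af(a)\,V_i^-\Gamma_{i,a} .
\end{equation}

\begin{lemma}\label{l:query}
We have $\norm{V_i[f]}\le1$, \ $V_i[-f]=\Sigma V_i[f]\Sigma$, \ and \ $\Sigma_\kappa\tilde V_i\Sigma_\kappa=V_i[f_\kappa]$.
\end{lemma}
\begin{proof}
On the block belonging to each $y$, the operator $V_i[f]$ equals either $\tilde V_i$ or $\Sigma\tilde V_i\Sigma$. This gives the norm bound. The second claim holds because $\Sigma V_i^\pm\Sigma=\pm V_i^\pm$. For the third, conjugation by $\Sigma_\kappa$ multiplies $\bra{z'}\tilde V_i\ket z$ by $(-1)^{\kappa\cdot(\val(z)+\val(z'))}$. This matrix element vanishes unless $z$ and $z'$ are low and extend the same $y$. In that case the factor is $1$ if their sides agree, and is $f_\kappa(a)$ for the label $a$ of $y$ if they differ.
\end{proof}

Set
\[
\amp_\omega(f):=\lambda\bra{\mathrm{out}}Q_\omega\,V_T[f]\cdots V_1[f]\ket{\mathrm{in}} .
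\]
Since $\Sigma_\kappa^2=I$, Equation~\eqref{eq:Omega} becomes $\Omega=\sum_\omega\E_\rho\amp_\omega(f_\kappa)$.

\medskip
\noindent\emph{Passing to a random function.} Let $f:\A\to\{\pm1\}$ be uniformly random. Let $f^\omega$ equal $1$ on the labels accepted by $\omega$, and equal $f$ on the others. By~\eqref{eq:query}, $\amp_\omega$ is a polynomial of degree at most $T$ in the values of its argument. By Lemma~\ref{l:signs}, every monomial of degree at most $T$ has the same mean under $f_\kappa$ as under $f^\omega$. Hence $\E_\rho\amp_\omega(f_\kappa)=\E_f\amp_\omega(f^\omega)$.

Next, $\Sigma\ket{\mathrm{in}}=\ket{\mathrm{in}}$ and $\Sigma\ket{\mathrm{out}}=-\ket{\mathrm{out}}$. Lemma~\ref{l:query} then gives $\amp_\omega(-f)=-\amp_\omega(f)$, so $\E_f\amp_\omega(f)=0$. We conclude that
\begin{equation}\label{eq:diff}
\Omega=\E_f\sum_\omega\big(\amp_\omega(f^\omega)-\amp_\omega(f)\big).
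\end{equation}

\medskip
\noindent\emph{Accepted labels are rarely queried.} Fix $f$, and define
\[
\ket{\zeta_i}:=V_{i-1}[f]\cdots V_1[f]\ket{\mathrm{in}},\qquad\Gamma_i^\omega:=\sum_{a\,:\ \omega\text{ accepts }a}\Gamma_{i,a} .
\]
The vector $\ket{\zeta_i}$ has norm at most $1$ and does not depend on $\omega$. The operator $V_i[f^\omega]-V_i[f]$ has norm at most $2$ and is unchanged by right multiplication with $\Gamma_i^\omega$. Replace $f$ by $f^\omega$ one block at a time, starting with block $T$. Since $Q_\omega$ is a projector commuting with all the blocks,
\[
|\amp_\omega(f^\omega)-\amp_\omega(f)|\le2\lambda\,\norm{Q_\omega\ket{\mathrm{out}}}\sum_{i=1}^T\norm{Q_\omega\Gamma_i^\omega\ket{\zeta_i}} .
\]
We have $\lambda\sum_\omega\norm{Q_\omega\ket{\mathrm{out}}}^2=1$. By Lemma~\ref{l:accept}, we also have
\[
\lambda\sum_\omega\norm{Q_\omega\Gamma_i^\omega\ket{\zeta_i}}^2=\sum_a\bra{\zeta_i}\Acc_a\otimes\Gamma_{i,a}\ket{\zeta_i}\le(8T)^{-2} .
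\]
The Cauchy--Schwarz inequality now bounds the sum over $\omega$ in~\eqref{eq:diff} by $2T\cdot(8T)^{-1}=1/4$ in absolute value. So $|\Omega|\le1/4$, and~\eqref{eq:close} gives $|\braket\phi{\psi_{m'}}|\le1/2$.

\subsection{Approximation ratio}\label{sscn:ratio}

For item 3, run the circuit of Lemma~\ref{l:barrier}(a) backwards for $b=0$, and then forwards for $b=1$. This maps $\ket\psi$ to $\ket\phi$ with $O(L)$ gates, whatever the input $w$. Apply Theorem~\ref{thm:upper} with $\eta=0$ and $\Delta=c/r$, using qubits of $W$ that this circuit leaves alone. Since $r\le D\le L$, we get a path with energy at most $c/r$, error $0$ and length $O(rm)$.

Taking $r$ constant gives QCMA-completeness with a constant relative gap. For polynomial ratios, note that the output has size at most $(r\,p(|w|))^{c_2}$. Here the polynomial $p$ depends on the QCMA problem, but the constant $c_2$ is absolute. Let $\gamma_0:=1/(2c_2)$. Given $\gamma\le\gamma_0$, choose $r=p(|w|)$, so that the size is at most $r^{1/\gamma}$. Pad the circuit for $\ket\psi$ with identity gates to reach size $N=\Theta(r^{1/\gamma})$. The ratio is then $\Theta(N^\gamma)$ and the relative gap is $\Theta(N^{-\gamma})$. This proves Theorem~\ref{thm:main}.\qed

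\section{Hardness of approximation for near-linear ratios}\label{scn:large}

\thmLarge*

We adapt the GO register construction of~\cite{GS15}. Lemma~\ref{l:union} gives the larger gap, and Theorem~\ref{thm:upper} supplies a path in the NO case.

\subsection{Construction}

Take $\Hkkr$ from Lemma~\ref{l:c2h}(b). Add a switch qubit $S$ and a GO register $E$ with bits $e_1,e_2,e_3$. Define
\[
P:=\tfrac12\sum_{i<j}[e_i\ne e_j]=I-\proj{000}-\proj{111},\qquad H:=\frac1\Lambda\Big(\Hkkr\otimes\proj1_S+\proj0_S\otimes P_E\Big).
\]
Here $\Lambda=\poly(|w|)$ is chosen so that $H$ is an average of $3$-local terms of norm at most $1$. The state $\ket\psi$ is all zeros, and $\ket\phi$ is the same state with $E$ set to $111$. Both have energy zero.

Let $s_0$ bound the number of gates needed to prepare $\ket\xi$. For an integer $r$ to be chosen below, set
\[
m:=2s_0+5,\qquad m':=rm,\qquad\eta_2:=\frac1{16\Lambda m'},\qquad\eta_1:=\frac{\eta_2}2,\qquad\eta_3:=0,\qquad\eta_4:=1 .
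\]
Three bit flips map $\ket\psi$ to $\ket\phi$. We add the $O(\log(1/\eta_1))$ idle qubits required by Theorem~\ref{thm:upper}. Every instance then has a polynomial-length path with energy at most $\eta_1$ and error $0$.

\subsection{YES case}

Prepare $\ket\xi$, flip $S$, flip the three bits of $E$, flip $S$ back, and undo the preparation. This takes at most $m$ gates and ends in $\ket\phi$. While $S$ is $0$, the bits of $E$ agree. While $S$ is $1$, the energy is $\bra\xi\Hkkr\ket\xi/\Lambda=0$. So the path has energy zero.

\subsection{NO case}

Here $\Hkkr\succeq I/4$, so $H\succeq P/(4\Lambda)$. Take a path of length $m'$ with energy below $\eta_2$. Apply Lemma~\ref{l:union} to its individual gates, with $\Pi=I-P$. No gate connects $E=000$ to $E=111$, so the projected vector keeps $E=000$ and is orthogonal to $\ket\phi$. Hence
\[
|\braket\phi{\psi_{m'}}|^2\le m'\cdot4\Lambda\eta_2=1/4,
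\]
and the error is at least $1$.

\subsection{Approximation ratio}

We may assume that $\epsilon\le1-\gamma$. Let $p=\poly(|w|)$ bound both $32\Lambda m$ and the description length of $H$. Put $N_0:=\lceil p^{1/\epsilon}\rceil$ and $r:=\lceil N_0^\gamma\rceil$. Including $m'$ in unary, the instance has size $O(rp)=O(N_0^{\gamma+\epsilon})=O(N_0)$. Pad it to size $N=\Theta(N_0)$. The ratio is $r=\Theta(N^\gamma)$, and the relative gap is
\[
\frac1{32\Lambda mr}\ge\frac1{pr}=\Omega(N^{-\gamma-\epsilon}).
\]
This proves Theorem~\ref{thm:large}.\qed

\section{An upper bound on path length}\label{scn:upper}

\thmUpper*

\begin{proof}
Let $U$ be the given circuit, and let $q$ be the least power of two with $q\ge2/\Delta$. We apply $U$ to one of $q$ equal branches of the state at a time. The idle qubits consist of a counter with $q$ values, a flag $F$, a scratch qubit $G$, and $O(\log q)$ work qubits.

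We first implement $U$ controlled on $F$ with $O(s)$ gates, in such a way that \emph{each gate} acts as the identity when $F=G=0$. Write $U$ exactly as a product of $O(s)$ one-qubit gates and CNOTs~\cite{BBC95}. Replace each one-qubit gate by its version controlled on $F$.

For a CNOT from qubit $i$ to qubit $j$, let $Y$ be the following three gates: a Hadamard on $G$ controlled on $F$, a controlled-$\sigma_z$ between $G$ and $i$, and the controlled Hadamard again. When $F=1$, the circuit $Y$ adds bit $i$ to $G$. Apply $Y$, then a CNOT from $G$ to $j$, and then $Y$ again. If $F=1$ and $G=0$, this performs the required CNOT and restores $G$. If $F=G=0$, all seven gates act trivially.

Now put the counter in uniform superposition. For $t=1,\dots,q$, compute into $F$ whether the counter equals $t$, apply the controlled $U$, and uncompute $F$. Finally, return the counter to zero with Hadamards. This uses $O(q(s+\log q))$ gates.

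After round $t$, the state of the counter and the original qubits is
\[
\frac1{\sqrt q}\Big(\sum_{t'\le t}\ket{t'}\ket\phi+\sum_{t'>t}\ket{t'}\ket\psi\Big),
\]
which has energy at most $\eta$. In particular, the path ends exactly in $\ket\phi$. Gates acting only on idle qubits do not change the energy. During the controlled $U$ of round $t$, only the branch with counter value $t$ changes. That branch has weight $1/q$, and $H$ does not act on the counter. So the energy rises by at most $2\norm H/q\le\Delta$.
\end{proof}

\end{document}
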